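\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\cl}{{\rm cl}}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\sloppy

\title{How large is a large $3$-connected matroid?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35, 05D10}

\begin{abstract}
Ding, Oporowski, Oxley and Vertigan showed that every sufficiently large $3$-connected matroid has, as a minor, $U_{2,n+2}$, $U_{n,n+2}$, $M(K_{3,n})$, $M^*(K_{3,n})$, or a wheel, whirl or spike of rank $n$. We prove that $2^{n^{O(1)}}$ elements suffice. Projective geometries show that exponentially many are needed. Within a minor-closed class that omits a line and its dual, we prove a dichotomy. The number of elements needed is $2^{\Theta(n)}$ if the class contains all matroids representable over some finite field, and is polynomial in $n$ otherwise.
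\end{abstract}

\maketitle

\section{Introduction}

We assume that the reader knows the elements of matroid connectivity. The facts that we need are collected in Section~\ref{prelim}.

Oporowski, Oxley and Thomas \cite{OOT} showed that a large $3$-connected graph has a large wheel or a large $K_{3,n}$ as a minor. Ding, Oporowski, Oxley and Vertigan extended this first to binary matroids \cite{DOOV96} and then to all matroids \cite{DOOV97}. For $n\geq3$, an {\em $n$-spike} is a rank-$n$ matroid consisting of $n$ three-point lines through a common point, any $k<n$ of which have rank $k+1$. Call a matroid {\em $n$-standard} if it is a rank-$n$ wheel or whirl, an $n$-spike, $M(K_{3,n})$, or $M^*(K_{3,n})$. The theorem of \cite{DOOV97} says that every sufficiently large $3$-connected matroid has an $n$-standard minor, a $U_{2,n+2}$-minor, or a $U_{n,n+2}$-minor.

This paper asks what ``sufficiently large'' means. The original proof makes repeated use of Ramsey theorems for matrices, and its bound is enormous. On the other side, projective geometries give an exponential lower bound. Our first theorem shows that one exponential is enough.

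\begin{theorem}\label{general}
There is a constant $c$ such that, for all $n\geq 3$, every $3$-connected matroid with at least $2^{cn^{20}}$ elements has an $n$-standard minor, a $U_{2,n+2}$-minor, or a $U_{n,n+2}$-minor.
\end{theorem}

Much more can be said once a line and its dual are excluded, as happens over any finite field. For $\ell\geq2$, let $\cU(\ell)$ be the class of matroids with neither $U_{2,\ell+2}$ nor $U_{\ell,\ell+2}$ as a minor. For $\cM\subseteq\cU(\ell)$, let $f_\cM(n)$ be the largest size of a $3$-connected member of $\cM$ with no $n$-standard minor. Our main theorem says that projective geometries are the only reason for $f_\cM$ to exceed a polynomial.

\begin{theorem}\label{main}
Let $\cM$ be a minor-closed subclass of $\cU(\ell)$.
\begin{itemize}
\item[(i)] If $\cM$ contains all $GF(q)$-representable matroids for some prime power $q$, then $f_\cM(n)=2^{\Theta(n)}$.
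\item[(ii)] Otherwise, $f_\cM(n)\leq n^{O(1)}$.
\end{itemize}
The implied constants depend only on $\cM$.
\end{theorem}

No representability is assumed. Part (i) determines the order of the exponent over every finite field. Part (ii) has the following consequence.

\begin{corollary}\label{proper}
Let $p$ be a prime and let $\cM$ be a proper minor-closed subclass of the $GF(p)$-representable matroids. There is a $\delta>0$ such that every sufficiently large $3$-connected $M\in\cM$ has an $n$-standard minor with $n\geq|E(M)|^\delta$.
\end{corollary}

This applies, for instance, to the regular, near-regular and dyadic matroids.

Our interest in these bounds comes from the work of Brettell, Jowett, Oxley, Semple and Whittle \cite{BJOSW}. They ask how much of the size of a highly connected region can be retained in a well-structured minor, with the aim of extending \cite{DOOV97} to $4$-connectivity. They show that nothing is lost in passing to a weakly $4$-connected minor; see also \cite{BCHKLW}. We measure what is lost in going all the way to the unavoidable minors. We do this for $3$-connectivity only, and do not settle their problem on $4$-connected matroids.

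The proof has three steps. We find a minor with a large binary tree of $3$-separations, turn that tree into a long path of $3$-separations, and read off a standard minor from the path. Taking a longest path in the tree would cost an exponential, and the second step is designed to avoid this.

Section~\ref{prelim} contains preliminaries, and Section~\ref{density} bounds the density of a matroid with no large spike. Section~\ref{codes} introduces the matroids in which we work, which we call codes. The tree is built in Section~\ref{building}. Section~\ref{paths} deals with paths, and Section~\ref{straight} converts trees to paths. The main theorems are proved in Section~\ref{proofs}, and Section~\ref{discussion} gives some conjectures.

We know of no earlier single-exponential bound, even for binary matroids. The closest quantitative work concerns graphs. Ding, Dziobiak and Wu \cite{DDW} improved the bound of \cite{OOT}. Jackson and Wormald \cite{JW} and Chen, Yu and Zang \cite{CYZ} found cycles of polynomial length in $3$-connected graphs that are, respectively, planar and without a $K_{3,t}$-minor. The reduction to a spanning circuit and the use of a crossing graph are taken from \cite{DOOV96,DOOV97}. We prune that graph by the method of Fox, Loh and Sudakov \cite{FLS}. Theorem~\ref{main}(ii) also uses the Growth Rate Theorem \cite{GKW} and a theorem of Nguyen, Scott and Seymour \cite{NSS}.

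\section{Preliminaries}\label{prelim}

Our terminology is that of Oxley \cite{O11}. Throughout, $\ell\geq2$ and $n\geq3$ are integers, and logarithms are to base $2$. For a matroid on $E$, put
\[
\lm(X)=r(X)+r(E-X)-r(E)=r(X)+r^*(X)-|X|
\]
and $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$. The function $\lm$ is symmetric and submodular, and does not increase on taking minors. It also satisfies $\lm(X)+\lm(Y)\geq\lm(X-Y)+\lm(Y-X)$. For $X,Y\subseteq E-\{e\}$, the Bixby--Coullard inequality states that
\begin{equation}\label{BC}
\lm_{M\ba e}(X)+\lm_{M/e}(Y)\geq\lm_M(X\cap Y)+\lm_M(X\cup Y\cup\{e\})-1.
\end{equation}
For disjoint $X$ and $Y$, let $\kappa(X,Y)$ be the least value of $\lm(Z)$ with $X\subseteq Z\subseteq E-Y$. Tutte's Linking Theorem gives a minor on $X\cup Y$ in which $\lm(X)=\kappa(X,Y)$. We also use Tutte's result that, if $M$ is connected, then $M\ba e$ or $M/e$ is connected. All of this can be found in \cite{O11}. By a theorem of Kung \cite{Kung}, a simple rank-$r$ member of $\cU(\ell)$ has at most $(\ell^r-1)/(\ell-1)$ elements.

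\begin{lemma}\label{stable}
Let $N$ be a minor of $M$ and let $X\subseteq E(N)$. If $\lm_N(X)=\lm_M(X)$, then $N|X=M|X$ and $N^*|X=M^*|X$. In particular, $\lm_N$ and $\lm_M$ agree on the subsets of $X$.
\end{lemma}

\begin{proof}
Neither $r(X)$ nor $r^*(X)$ can increase, so both are unchanged. Thus $X$ is skew to the contracted set in $M$ and to the deleted set in $M^*$.
\end{proof}

A set $P$ is {\em robust} if $|P|\geq\ell+2$ and every subset $X$ of $P$ with $|X|\geq2$ has $\lm(X)\geq2$.

\begin{lemma}\label{uncross}
Let $P$ be robust with $\lm(P)=2$. For every set $X$, either $\lm(X\cup P)\leq\lm(X)$ or $\lm(X-P)\leq\lm(X)$.
\end{lemma}

\begin{proof}
Complementing $X$ if necessary, we have $|X\cap P|\geq2$. Then $\lm(X\cap P)\geq\lm(P)$, and submodularity applies.
\end{proof}

Say that $M$ is {\em $n$-free} if neither $M$ nor $M^*$ has an $n$-standard minor.

\begin{lemma}\label{dualspike}
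A matroid with no $n$-standard minor is $(n+1)$-free.
\end{lemma}

\begin{proof}
Each $(n+1)$-standard matroid has an $n$-standard minor, so only duals of spikes need attention. Delete the common point of an $(n+1)$-spike and dualise. A rank calculation shows that any $k\leq n$ of the remaining pairs have rank $k+1$, and that any two form a circuit. Contracting one element gives an $n$-spike.
\end{proof}

The next lemma allows us to make choices at every level of a tree without the losses accumulating. Concave weights are used in a similar way in \cite{FLS,JW}.

\begin{lemma}\label{weights}
Let $0<\eta\leq1$. Suppose that some subsets of a finite set $\Omega$ are called admissible, and that, for all $i\geq1$, every $i$-element subset contains an admissible set of size at least $i^\eta$. For any positive weights $w_x$ on $\Omega$, some admissible set $A$ satisfies
\[
\sum_{x\in A}w_x^{\eta/3}\geq\Big(\sum_{x\in\Omega}w_x\Big)^{\eta/3}.
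\]
\end{lemma}

\begin{proof}
Assume that $|\Omega|\geq2$, and let the weights be $w_1\geq w_2\geq\cdots$. Scale so that the largest value of the left side is $1$. Considering the $i$ heaviest elements gives $w_i^{\eta/3}\leq i^{-\eta}$. Put $z=w_2^{\eta/3}$. The two heaviest elements form an admissible set, so $w_1\leq w_1^{\eta/3}\leq1-z$. For $i\geq2$, we have $w_i\leq z(i^{-\eta})^{3/\eta-1}\leq zi^{-2}$. Hence the total weight is at most $1$.
\end{proof}

\section{Spikes and Density}\label{density}

A matroid is {\em $c$-sparse} if each of its simple minors $N$ has at most $c\,r(N)^2$ elements. We need a value of $c$ that is only exponential in the rank of an excluded spike. The first lemma is a form of a skewness argument of Geelen and Kabell \cite{GK}.

\begin{lemma}\label{hyperplane}
Let $e$ be a non-loop of $M\in\cU(\ell)$. Some hyperplane avoiding $e$ contains at least $|E(M)-\cl(\{e\})|/\ell$ non-loops.
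\end{lemma}

\begin{proof}
This is clear in rank $1$. Otherwise take a hyperplane $H$ containing $e$, and let $H'$ be the hyperplane of $M|H$ given by induction. At most $\ell$ hyperplanes of $M$ other than $H$ contain $H'$. They avoid $e$ and cover $E(M)-H$. Choose one with the most elements.
\end{proof}

\begin{lemma}\label{longcircuit}
Let $M\in\cU(\ell)$ be connected, with at least two elements, and let $s\geq0$ be an integer. If $M\ba e$ is simple and has at least $(2\ell)^sr(M)$ elements, then $e$ is in a circuit of size at least $s+2$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear. For $s\geq1$, Lemma~\ref{hyperplane} gives a hyperplane $H$ avoiding $e$ with $|H|\geq(2\ell)^{s-1}r(M)$. Some component $A$ of $M|H$ has $|A|\geq(2\ell)^{s-1}r(A)$.

Choose a minimal set $I$, disjoint from $A\cup\{e\}$, with $e\in\cl(A\cup I)-\cl(I)$. Such a set exists because some circuit contains $e$ and meets $A$. By minimality, $I$ is independent in $M/A$. Thus $(M/I)|(A\cup\{e\})$ is a connected extension of $M|A$ of the same rank. By induction it has a circuit of size at least $s+1$ containing $e$. As $e\notin\cl_M(A)$, the corresponding circuit of $M$ also uses an element of $I$.
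\end{proof}

\begin{lemma}\label{sparse}
If $M\in\cU(\ell)$ has no $n$-spike minor, then $M$ is $(2\ell)^{n+1}$-sparse.
\end{lemma}

\begin{proof}
We may assume that $M$ is simple of rank $r\geq1$. Fix an element $e$. From each line through $e$ with at least three points choose one point other than $e$, and let $P$ be the set of chosen points. Then $(M/e)|P$ is simple. If it had a circuit of size at least $n$, then contracting all but $n$ elements of that circuit would turn the $n$ corresponding lines into an $n$-spike. Applying Lemma~\ref{longcircuit} to the components of $(M/e)|P$, we deduce that $|P|\leq(2\ell)^n(r-1)$. Hence contracting $e$ and simplifying removes at most $1+(\ell-1)|P|\leq(2\ell)^{n+1}r$ elements. The lemma follows by induction on $r$.
\end{proof}

\section{Codes}\label{codes}

A {\em code} is a matroid $N$ with a specified cocircuit $C$ whose complement $D$ is independent. Equivalently, $C$ is a spanning circuit of $N^*$. In this section and the next, the elements of $C$ are {\em points} and those of $D$ are {\em coordinates}.

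Two points {\em agree at} $d\in D$ if they are equal or parallel in $N/(D-\{d\})$. This partitions $C$ into the {\em classes} of $d$. If $N\in\cU(\ell)$, there are at most $\ell$ classes. We label them by distinct members of $\{0,\ldots,\ell-1\}$, and write $p(d)$ for the label of the class containing $p$. A coordinate is {\em constant on} a set of points if that set lies in one of its classes.

By considering fundamental circuits with respect to the basis $D\cup\{p\}$, we see that distinct points $p$ and $q$ are parallel in $N/(D-F)$ exactly when they agree at every member of $F$. Contracting coordinates, deleting some but not all points, and adding parallel copies of points all produce codes, with the same agreements.

For $\emptyset\neq Q\subseteq C$ and $F\subseteq D$, put
\[
\dim(Q,F)=r_{N/(D-F)}(Q)-1.
\]
The next lemma follows directly from this definition.

\begin{lemma}\label{dim}
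The following hold.
\begin{itemize}
\item[(i)] The map $F\mapsto\dim(Q,F)$ is the rank function of $(N|(Q\cup D))^*|D$. The loops of this matroid are the coordinates that are constant on $Q$.
\item[(ii)] Adding a point to $Q$ raises $\dim(Q,F)$ by at most one. There is no change if the new point agrees on $F$ with a member of $Q$.
\item[(iii)] If $\emptyset\neq P\subsetneq C$ and $F\subseteq D$, then
\[
\lm(P\cup F)=1+\dim(P,D-F)+\dim(C-P,F).
\]
\end{itemize}
\end{lemma}

A code is {\em reduced} if it is simple and $\dim(C,F)\geq\min\{|F|,2\}$ for all $F\subseteq D$. The second condition says that $D$ contains no coloop and no series pair. A {\em split} consists of partitions $(P,P')$ of $C$ and $(F,F')$ of $D$ into nonempty sets such that each member of $F$ is constant on $P'$ and each member of $F'$ is constant on $P$. Two coordinates {\em cross} if $C$ is not the union of a class of one and a class of the other. This defines the {\em crossing graph}, with vertex set $D$. The next result is essentially in \cite{DOOV97}. We give a proof in our notation.

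\begin{lemma}\label{crossing}
For a reduced code $N$ with $D\neq\emptyset$, the following are equivalent.
\begin{itemize}
\item[(i)] $N$ is $3$-connected.
\item[(ii)] $N$ has no split.
\item[(iii)] The crossing graph of $N$ is connected.
\end{itemize}
\end{lemma}

\begin{proof}
For $F\subseteq D$, we have $\lm(F)=\dim(C,F)$. So both sides of any $1$- or $2$-separation contain points. Since $N$ is simple, Lemma~\ref{dim}(iii) now shows that (i) and (ii) are equivalent. In a split, no member of $F$ crosses a member of $F'$, so (iii) implies (ii).

Let $K$ be a component of the crossing graph, and suppose that $u\in D-K$. Each $d\in K$ is constant outside some class $A_d$ of $u$. If $d,d'\in K$ and $A_d\neq A_{d'}$, then $d'$ is constant on $A_d$, so $d$ and $d'$ do not cross. Hence all the classes $A_d$ coincide. Partition $C$ into blocks according to agreement on all of $K$. Then $C-A_d$ lies in one block $B(u)$, and $u$ is constant outside $B(u)$.

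Fix a block $P$ of the form $B(u)$, and let $F=\{u\in D-K:B(u)=P\}$. Members of $F$ are constant on $C-P$, and all other coordinates are constant on $P$. No coordinate is constant on $C$, so $P\neq C$ and we have a split.
\end{proof}

Consider a sequence of triples $(s_i,b_i,q_i)$, where the $s_i$ are distinct coordinates and $b_i,q_i$ are points. It is {\em homogeneous} if
\[
\big(b_i(s_k),\,q_i(s_k),\,b_k(s_i),\,q_k(s_i)\big)
\]
is the same for all $i<k$. This quadruple is its {\em pattern}. A code is {\em $(\eps,z)$-Ramsey} if, for every labelling, each such sequence of length $x$ has a homogeneous subsequence of length at least $\min\{x^\eps,z\}$.

\begin{lemma}\label{ramsey}
Let $N\in\cU(\ell)$ be a code and let $z\geq3$ be an integer.
\begin{itemize}
\item[(i)] $N$ is $(\eps,z)$-Ramsey for $\eps=\log z/(8z\ell^4\log\ell)$.
\item[(ii)] If $N$ is $c$-sparse, then it is $(\eps,z)$-Ramsey for some $\eps\in(0,1]$ depending only on $\ell$ and $c$.
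\end{itemize}
\end{lemma}

\begin{proof}
Put $a=4\ell^4\log\ell$ and write $x=2^{ay}$. By the usual bound for Ramsey's Theorem with $\ell^4$ colours, there is a homogeneous subsequence of length $\lfloor y\rfloor$. So assume that $y<z$. Now $x^\eps=2^{y\log z/(2z)}$, and $(\log t)/t$ is decreasing for $t\geq3$. If $y\geq3$, then $x^\eps\leq\sqrt y\leq\lfloor y\rfloor$. If $y<3$, then $x^\eps\leq\min\{x,2\}$. This proves (i).

For (ii), we use the theorem of Nguyen, Scott and Seymour \cite{NSS} that an $x$-vertex graph of VC-dimension at most $d$ has a clique or stable set of size at least $x^{\gamma}$, where $\gamma=\gamma(d)>0$.

Fix a label $a$. Since $N$ is $c$-sparse, the sets $\{d:p(d)=a\}$ have at most $c(t+1)^2$ traces on any $t$ coordinates. This set system, and therefore its dual, has bounded VC-dimension. By the Sauer--Shelah Lemma, the sets $\{p:p(d)=a\}$ have polynomially many traces on any $t$ points.

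Form a graph on the indices by joining $i<k$ when $b_i(s_k)=a$. The neighbourhood of an index $v$ in a set $U$ of indices is determined by the position of $v$ relative to $U$, the trace of $b_v$ on $\{s_u:u\in U\}$, and the trace of $s_v$ on $\{b_u:u\in U\}$. The number of possibilities is polynomial in $|U|$. So the VC-dimension of the graph is bounded in terms of $\ell$ and $c$. There are $4\ell$ graphs of this kind, one for each label and each entry of the pattern. Apply the theorem to each in turn.
\end{proof}

\section{Building a Tree of $3$-Separations}\label{building}

A {\em separation tree} in a matroid is a laminar family $\cX$ of nonempty sets $X$ with $\lm(X)\leq2$, such that $\cX$ has a largest member and each member has at most two children. Here the children of $X$ are the maximal members properly contained in $X$. The {\em height} of $\cX$ is the size of its longest chain.

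\begin{theorem}\label{gettree}
Let $m\geq3$ be an integer and let $0<\eps\leq1$. Let $N\in\cU(\ell)$ be a $3$-connected $(\eps,2\ell^2m)$-Ramsey code with $|C|>\ell+1$, such that $N/d$ is not $3$-connected for any $d\in D$. Then some $3$-connected minor of $N$ has a separation tree of height at least $m$, or of size at least
\[
\tfrac12\,(|D|/m)^{\eps/(36\ell^2)}.
\]
\end{theorem}

For the rest of this section, $N$ is as in the theorem and $G$ is its crossing graph. Note that $|D|\geq2$.

\subsection*{Supports}

A {\em private pair} for $d\in D$ is a pair of points that differ at $d$ and nowhere else. If $d$ is not a cut vertex of $G$, then it has a private pair. Otherwise $N/d$ would be reduced, and hence $3$-connected by Lemma~\ref{crossing}.

Fix a coordinate $d_0$ with a private pair $\{o,o'\}$. Choose the labels so that $o(d)=0$ for all $d$. The {\em support} of a coordinate $k\neq d_0$ is $S(k)=\{p\in C:p(k)\neq0\}$. For a set $K$ of such coordinates, $S(K)$ is the union of their supports.

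\begin{lemma}\label{supports}
Let $k\neq d_0$.
\begin{itemize}
\item[(i)] If $u$ crosses $k$, then $u$ is not constant on $S(k)$. If also $u\neq d_0$, then $S(u)$ meets $S(k)$.
\item[(ii)] If some path of $G$ from $d_0$ to $u$ avoids $k$ and all neighbours of $k$, then $u$ is constant on $S(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), use induction along the path. Some class $A$ of $d_0$ and some class $A'$ of $k$ cover $C$. One of $o,o'$ lies outside $A$, so $A'=C-S(k)$. Thus $d_0$ is constant on $S(k)$.

Now let $u\neq d_0$ have predecessor $v$, and suppose that $u$ is not constant on $S(k)$. Then $S(u)$ meets $S(k)$. A class of $u$ and a class of $k$ cover $C$. The latter cannot contain $o$, so the former does, and $k$ is constant on $S(u)$. Hence $S(u)\subseteq S(k)$. By induction $v$ is constant on $S(u)$, contradicting (i).
\end{proof}

\subsection*{Skeletons and branches}

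A {\em skeleton} is a subtree $T$ of $G$, rooted at $d_0$ and with at least one edge, together with a set of {\em marked} non-root vertices, such that the following hold. Every leaf is marked, every marked vertex has a private pair, and every edge of $G[V(T)]$ outside $T$ joins two children of the same vertex.

\begin{lemma}\label{skeleton}
Let $W$ be a nonempty set of coordinates in $D-\{d_0\}$ that have private pairs. There is a skeleton with at least $\sqrt{|W|}$ marked vertices.
\end{lemma}

\begin{proof}
We follow Fox, Loh and Sudakov, using \cite[Lemma~1]{FLS}. This concerns a bipartite graph with sides $J$ and $\Omega$, in which each $x\in\Omega$ has a neighbour and a weight $w_x\geq0$. It gives $J'\subseteq J$ and $\Omega'\subseteq\Omega$ such that each member of $\Omega'$ has exactly one neighbour in $J'$ and
\[
\sum_{x\in\Omega'}\sqrt{w_x}\geq\Big(\sum_{x\in\Omega}w_x\Big)^{1/2}.
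\]

We construct a suitable tree in any rooted connected graph with a given set $W$ of non-root vertices, by induction. Let $J$ be the set of neighbours of the root, and delete the root and $J$. Put each remaining component $H$ that meets $W$ into $\Omega$, with weight $|V(H)\cap W|$, and join it to its neighbours in $J$. For each $s\in J\cap W$, put an item of weight $1$ into $\Omega$, joined only to $s$. Take $J'$ and $\Omega'$ as above, with each member of $J'$ having a neighbour in $\Omega'$. Make $J'$ the set of children of the root. For each chosen component $H$, with neighbour $s\in J'$, apply induction to the graph induced by $V(H)\cup\{s\}$, with root $s$ and with the set $V(H)\cap W$. Mark the members of $W$ in the resulting tree.
\end{proof}

Fix a skeleton $T$. We define certain pairs $\beta=(j,K)$, called {\em branches}, each with a {\em region} $S_\beta\subseteq C$.
\begin{itemize}
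\item The {\em top} branch is $(d_0,V(T)-\{d_0\})$.
\item For $j\in V(T)-\{d_0\}$, form a graph on the proper descendants of $j$ by joining two when their supports meet. For each component, with vertex set $K$, there is a branch $(j,K)$.
\item For each marked vertex $j$, there is a {\em terminal} branch $(j,\emptyset)$.
\end{itemize}
Branches of the first two kinds are {\em proper} and have region $S(K)$. The region of $(j,\emptyset)$ is a fixed private pair for $j$.

By Lemma~\ref{supports}(i), the set $K$ of a proper branch $(j,K)$ consists of some children of $j$ and all their descendants. The {\em children} of $(j,K)$ are the branches $(s,K')$ for which $s\in K$ is a child of $j$. This arranges the branches in a rooted tree whose leaves are the terminal branches.

\begin{lemma}\label{regions}
The following hold.
\begin{itemize}
\item[(i)] If $\beta=(j,K)$ is a branch, then $j$ is not constant on $S_\beta$, while every member of $V(T)-(K\cup\{j\})$ is constant on $S_\beta$.
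\item[(ii)] If neither of two proper branches is a descendant of the other, then their regions are disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear for terminal branches. In a proper branch, $j$ crosses a member of $K$, so it is not constant on $S(K)$. Let $u\in V(T)-(K\cup\{j\})$. If $u$ is a descendant of $j$, then $S(u)$ avoids $S(K)$. Otherwise Lemma~\ref{supports}(ii), applied to the path of $T$ from $d_0$ to $u$, shows that $u$ is constant on $S(k)$ for each $k\in K$. These supports have a connected intersection graph, so $u$ is constant on $S(K)$.

For (ii), it suffices to consider two children $(s,K)$ and $(s',K')$ of one branch. If $s=s'$, the regions are disjoint by definition. Suppose that $s\neq s'$ and that $S(K)$ meets $S(k')$ for some $k'\in K'$. By (i), $S(K)\subseteq S(k')\subseteq S(K')$. But $s$ is constant on $S(K')$ and not on $S(K)$.
\end{proof}

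\subsection*{Selections}

Let $\beta=(j,K)$ be a proper branch. Fix a set $R=R_\beta\subseteq S_\beta$ with one point from each class of $j$ that meets $S_\beta$. For each child $\beta_i=(s_i,K_i)$, fix $b_i\in S_{\beta_i}$, and fix $q_i\in S(s_i)$ with $q_i(j)\neq b_i(j)$. The point $q_i$ exists because $s_i$ crosses $j$.

A {\em selection at $\beta$} is a nonempty sequence $\beta_1,\ldots,\beta_t$ of distinct children, of one of the following types.
\begin{itemize}
\item[(I)] $t\leq2$.
\item[(II)] The $\beta_i$ are proper, the $s_i$ are equal, and the labels $b_i(j)$ are equal.
\item[(III)] The $s_i$ are distinct, the labels $b_i(j)$ are equal, the sequence $(s_i,b_i,q_i)$ is homogeneous, and
\[
\dim(R\cup\{o,b_t,q_t\},\{s_1,\ldots,s_{t-1}\})\leq1.
\]
Moreover, either one of $b_t,q_t$ lies in $S(s_i)$ for all $i<t$, or the pattern is zero and some point of $R$ lies in $S(s_i)$ for all $i\leq t$.
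\item[(IV)] The $s_i$ are distinct, the labels $b_i(j)$ are equal, the labels $q_i(j)$ are equal, the sequence $(s_i,b_i,q_i)$ is homogeneous with zero pattern, and $R$ meets no $S(s_i)$.
\end{itemize}
A selection {\em requests} the points of $R\cup\{q_1,\ldots,q_t\}$ if it has type I or IV, and those of $R\cup\{q_t\}$ if it has type II or III. All requested points lie in $S_\beta$.

\begin{lemma}\label{select}
Put $\eta=\eps/(6\ell^2)$. Any $x\geq1$ children of $\beta$ include a selection of length at least $\min\{m,x^\eta\}$.
\end{lemma}

\begin{proof}
Put $B=(2\ell)^{\ell+2}$, $g=2\ell^2B$, and $y=x^{\eps/2}$. Then $2g\leq2^{3\ell^2}$ and $x^\eta=y^{1/(3\ell^2)}$. If $y\leq2g$, then $x^\eta\leq2$ and type I suffices. Assume that $y>2g$. Then $y/g\geq x^\eta$, so it is enough to find a selection of length at least $\min\{m,y/g\}$.

Suppose that $\sqrt x$ or more of the children have the same $s_i$. At most one of these is terminal, so they include a type II selection of length at least $(\sqrt x-1)/\ell\geq y/g$.

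Otherwise there are at least $\sqrt x$ children with distinct $s_i$. The matroid with rank function $\dim(R\cup\{o\},\cdot)$ has rank at most $\ell$, so it is covered by at most $\ell^\ell$ flats of rank at most $1$. Classify the children by such a flat containing $s_i$, by $R\cap S(s_i)$, and by $b_i(j)$ and $q_i(j)$. There are at most $B$ classes. In a largest class, find a homogeneous sequence of length $t\geq\min\{2\ell^2m,y/B\}$.

If the pattern is zero and $R$ meets no $S(s_i)$, this is a type IV selection. If not, then the last condition in (III) holds, possibly after reversing the sequence. By Lemma~\ref{dim}(ii), the $s_i$ have rank at most $3$ under $\dim(R\cup\{o,b_t,q_t\},\cdot)$. So at least $(t-1)/(\ell^2+\ell+1)$ of $s_1,\ldots,s_{t-1}$ form a set of rank at most $1$. The corresponding children, followed by $\beta_t$, form a type III selection of length at least $t/(2\ell^2)$.
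\end{proof}

\subsection*{Assembling the minor}

We {\em keep} the top branch. At each kept proper branch we choose one selection, and keep its members.

\begin{lemma}\label{assemble}
For any such choices, some $3$-connected minor of $N$ has a separation tree $\cX$ with the following properties.
\begin{itemize}
\item[(i)] $2|\cX|$ is at least the number of kept terminal branches.
\item[(ii)] If a chosen selection has length at least $m$, or there is a descending chain of $m$ kept proper branches, then $\cX$ has height at least $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D'$ be the set of first entries of kept branches. A type I selection may contain both $(s,\emptyset)$ and a proper branch $(s,K')$. In that case discard $(s,\emptyset)$. This does not change $D'$.

We choose a multiset $C'$ of points, treating copies as parallel elements. It contains $o$ and $o'$, together with the following {\em owned} copies. A kept terminal branch owns a copy of each point of its region. A kept proper branch owns a copy of each requested point that does not lie in the region of a kept proper child. A branch {\em holds} the copies owned by it and by its kept descendants. Let $N'$ be the code with points $C'$ and coordinates $D'$. Its simplification is isomorphic to a minor of $N$.

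\begin{sublemma}\label{held}
Let $\beta=(j,K)$ be kept. The points held by $\beta$ agree with the points of $S_\beta$ on $D'-(K\cup\{j\})$. If $\beta$ is proper, then every member of $C'$ not held by $\beta$ has label $0$ throughout $K$.
\end{sublemma}

\begin{proof}
We may assume that $\beta$ is proper. A point held by $\beta$ either lies in $S_\beta$ or belongs to a private pair for some $s\in K$. In the latter case one point of the pair lies in $S(s)\subseteq S_\beta$. This gives the first assertion.

For the second, we show that points not held by $\beta$ lie outside $S_\beta$. This is clear for $o$ and $o'$. For a point owned by a proper branch, it follows from the rule for ownership if that branch is an ancestor of $\beta$, and from Lemma~\ref{regions}(ii) otherwise. Finally, let $(s,\emptyset)$ be kept and not below $\beta$. Then $s\notin K$, and $s\neq j$ because of our discarding. If one point of its pair were in $S(K)$, then both would be, contradicting Lemma~\ref{regions}(i).
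\end{proof}

\begin{sublemma}\label{substitute}
Let $\beta=(j,K)$ be kept. Then $j$ is not constant on the points held by $\beta$. If $\beta$ is proper, then each point requested at $\beta$ agrees at $j,s_1,\ldots,s_t$ with a point held by $\beta$.
\end{sublemma}

\begin{proof}
Use induction upwards, the terminal case being clear. Let $q$ be requested but not owned by $\beta$. Then $q\in S_{\beta_i}$ for a kept proper child $\beta_i$. Some point of $R_{\beta_i}$ agrees with $q$ at $s_i$, and so, by induction, does some point held by $\beta_i$. By (\ref{held}), that point also agrees with $q$ at $j$ and at the other $s_k$. The first assertion follows because $R_\beta$ is requested.
\end{proof}

\begin{sublemma}\label{threecon}
The simplification of $N'$ is $3$-connected.
\end{sublemma}

\begin{proof}
No member of $D'$ is constant on $C'$. Let $d,d'\in D'$ be distinct, with $d'$ not a descendant of $d$ in $T$. A kept branch with first entry $d$ holds two points that differ at $d$ and agree at $d'$. Together with a point that differs from them at $d'$, these show that $\dim(C',\{d,d'\})=2$. So the simplification is reduced.

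For $k\in D'-\{d_0\}$ and $u\in D'$, write $k\to u$ if $u$ is not constant on the members of $C'$ that lie in $S(k)$. Consider the selection at a kept branch $(j,K)$. Each $\beta_i$ holds a point $p_i\in S(s_i)$, and $p_i(j)=b_i(j)$. If $q_i$ is requested, then $s_i\to j$ by (\ref{substitute}). This covers every $s_i$, except for those with $i<t$ in type III. For these there are three cases.
\begin{itemize}
\item If $q_t\in S(s_i)$, then $s_i\to j$.
\item If $b_t\in S(s_i)$, then all points held by $\beta_t$ lie in $S(s_i)$, so $s_i\to s_t$.
\item Otherwise $p_i(s_t)=0$ and a point of $R$ lies in $S(s_i)\cap S(s_t)$, so again $s_i\to s_t$.
\end{itemize}
It follows that every member of $D'$ has a directed path to $d_0$.

Suppose that $(P,P')$ and $(F,F')$ form a split, with $d_0\in F'$. As $d_0$ is constant on $P$, one of $o,o'$ lies in $P'$. So every point in the support of a member of $F$ lies in $P$. Hence no arc leaves $F$, a contradiction. Now apply Lemma~\ref{crossing}.
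\end{proof}

It remains to find $\cX$. We compute connectivities in $N'$ using Lemma~\ref{dim} and (\ref{held}). For a kept branch $\beta=(j,K)$, let $X_\beta$ consist of $K\cap D'$ and the points held by $\beta$. Suppose that $\beta$ is proper. Outside $K$, these points can differ only at $j$, and all other points are zero on $K$. Hence $\lm(X_\beta)\leq2$.

Suppose that the selection at $\beta$ has type II, III or IV. For $1\leq i<t$, we define a set $Y_i$. Write $P$ and $F$ for its sets of points and coordinates.

In type II, let $Y_i=X_{\beta_1}\cup\cdots\cup X_{\beta_i}$. Outside $F$, the points of $P$ can differ only at $s_1$. All other points are zero on $F$. So $\lm(Y_i)\leq2$.

In type III, let $Y_i=X_{\beta_1}\cup\cdots\cup X_{\beta_i}\cup\{s_1,\ldots,s_i\}$. The points of $P$ agree at $j$, and by homogeneity they agree at $s_{i+1},\ldots,s_t$. Hence $\dim(P,D'-F)=0$. The points outside $P$ are zero on $K_1\cup\cdots\cup K_i$. On $\{s_1,\ldots,s_i\}$, those held by later children agree with $b_t$, and those not held by $\beta$ agree with $o$. The remaining ones are copies of points of $R\cup\{q_t\}$. Hence $\dim(C'-P,F)\leq1$, and $\lm(Y_i)\leq2$.

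In type IV, the label $q_k(j)$ shows that $q_k$ lies in no region of a selected child, so $\beta$ owns a copy of each $q_k$. Define $Y_i$ as in type III, but include the copies of $q_1,\ldots,q_i$. Outside $F$, each point of $P$ agrees with $b_1$ or with $q_1$. All other points are zero on $F$. Again $\lm(Y_i)\leq2$.

Let $\cX$ consist of the sets $X_\beta$ for kept proper $\beta$, and all the sets $Y_i$. This is a separation tree. Its members have distinct nonempty sets of coordinates, so it gives a separation tree of the same size and height in the simplification. Each member has at most two coordinates that lie in none of its children. Thus $2|\cX|\geq|D'|-1$, and (i) holds. For (ii), use the chain $Y_1\subset\cdots\subset Y_{t-1}\subset X_\beta$, or a chain of sets $X_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gettree}]
Take a breadth-first spanning tree of $G$ rooted at $d_0$, and let $W$ be its set of non-root leaves. These are not cut vertices, so they have private pairs. If one of them is at distance at least $m$ from $d_0$, then a shortest path to it is a skeleton with a chain of $m$ proper branches, and Lemma~\ref{assemble}(ii) applies.

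Otherwise $|W|\geq|D|/m$. Take the skeleton given by Lemma~\ref{skeleton}. If some branch has a selection of length at least $m$, we can keep that branch by using type I selections above it, and Lemma~\ref{assemble}(ii) applies again.

So, by Lemma~\ref{select}, we may assume that any $x$ children of any branch include a selection of length at least $x^\eta$. Weight each branch by the number of terminal branches at or below it, and choose the selections by Lemma~\ref{weights}. By induction upwards, a kept branch of weight $w$ has at least $w^{\eta/3}$ kept terminal branches at or below it. The top branch has weight at least $\sqrt{|D|/m}$, so Lemma~\ref{assemble}(i) completes the proof.
\end{proof}

\section{Paths of $3$-Separations}\label{paths}

A {\em path} in a matroid $N$ is a partition $(P_0,\ldots,P_{t+1})$ of $E(N)$ such that $\kappa(P_0,P_{t+1})=2$ and $\lm(P_0\cup\cdots\cup P_i)=2$ for $0\leq i\leq t$. The parts $P_1,\ldots,P_t$ are {\em internal}, and may be empty. An {\em interval} is a union of consecutive internal parts. The path is {\em robust} if all its parts are robust.

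By Tutte's Linking Theorem, each internal part $P_i$ has a {\em linking partition} $(A_i,B_i)$. This means that $A_i$ is independent, $B_i$ is coindependent, and $\lm(P_0\cup\cdots\cup P_{i-1})=2$ in $N/A_i\ba B_i$. Fix such partitions, and put
\[
A=\bigcup A_i,\qquad B=\bigcup B_i,\qquad V=(N/A)|B,\qquad V'=(N^*/B)|A.
\]
To {\em suppress} a set of elements is to contract those in $A$ and delete those in $B$.

\begin{lemma}\label{pathfacts}
The following hold.
\begin{itemize}
\item[(i)] Suppressing any subset of $A\cup B$ leaves a path. If $Q$ is an interval or an end part, then suppressing elements outside $Q$ changes neither $N|Q$ nor $N^*|Q$.
\item[(ii)] In $N/A$, the set $B$ lies in $\cl(P_0)\cap\cl(P_{t+1})$, and $r(V)\leq2$. The dual statements hold for $A$ and $V'$.
\item[(iii)] For an interval $Q$, we have $(N/(A\cap Q))|(B\cap Q)=V|(B\cap Q)$ and $r(Q)=|A\cap Q|+r_V(B\cap Q)$. The dual statements also hold.
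\item[(iv)] For $F\subseteq A\cup B$, we have $\lm(F)\geq r_V(B\cap F)+r_{V'}(A\cap F)$, with equality if $F$ is an interval.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{stable}, suppressing $P_i$ preserves the restrictions of $N$ and $N^*$ to the union of the earlier parts, and also to the union of the later parts. Whether $(A_k,B_k)$ is a linking partition for $k\neq i$ is determined by these restrictions. We can therefore suppress all internal parts in any order, and finish with $\lm(P_0)=2$. As ranks and connectivities do not increase in minors, (i) follows. We also see that $A$ is independent and $B$ is coindependent.

In $N/A$, the set $P_0\cup P_{t+1}$ is spanning, and $\sqcap(P_0,P_{t+1})=2=\lm(P_0\cup B)$. Thus $r(P_0\cup B)=r(P_0)$ there. By symmetry, $B$ lies in both closures, so it has rank at most $2$. This proves (ii). Part (iii) follows from (i), and (iv) follows from (iii) and the formula $\lm(F)=r(F)+r^*(F)-|F|$.
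\end{proof}

The {\em type} of $P_i$ is the pair $(\cl_V(B_i),\cl_{V'}(A_i))$. If $N\in\cU(\ell)$, then a path has at most $(\ell+3)^2$ types.

\begin{lemma}\label{triad}
Let $P$ be robust in $N\in\cU(\ell)$, with $\lm(P)=2$, and put $N_P=N/(E(N)-P)$. There are disjoint sets $I,T\subseteq P$, with $|T|=3$, such that $I$ is independent in $N_P$, the set $T$ is independent in $N/I$, and $(N_P/I)|T\cong U_{1,3}$.
\end{lemma}

\begin{proof}
Since $N|P$ is simple and $|P|\geq\ell+2$, we have $r(P)\geq3$. So $N_P$ has a component $Q$ of positive rank. Now
\[
\lm(Q)=r_N(Q)-r_{N_P}(Q)=\sqcap(Q,E(N)-P)\leq2.
\]
If $|Q|=1$, then $\lm(Q)=0$, which is impossible in a robust set. Hence $\lm(Q)=2$.

We may therefore choose disjoint $I,Q\subseteq P$, with $|Q|$ least, such that $I$ is independent in $N_P$, the matroid $H=(N_P/I)|Q$ is connected of positive rank, and $r_{N/I}(Q)=r(H)+2$. Suppose that $r(H)\geq2$. By minimality, $H/e$ is disconnected for every $e\in Q$, so $H\ba e$ is connected. By minimality again, every $e$ is a coloop of $(N/I)|Q$. Hence $H^*$ is connected, has rank $2$, and has at least four elements. It has a connected single-element deletion, a contradiction. Thus $r(H)=1$, and we take $T$ to be a basis of $(N/I)|Q$.
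\end{proof}

\begin{theorem}\label{pathminor}
If $N\in\cU(\ell)$ has a robust path with at least $2n(\ell+3)^5$ internal parts, then $N$ is not $n$-free.
\end{theorem}

\begin{proof}
Suppressing whole parts keeps the others robust. So we may assume that there are at least $2n(\ell+1)^3$ internal parts, all of one type. Put $a=r_V(B_i)$ and $a'=r_{V'}(A_i)$. Then $a+a'=\lm(P_i)\geq2$. By duality, assume that $a\geq a'$.

\begin{sublemma}
If $a'=0$, then $N$ has an $M(K_{3,n})$-minor.
\end{sublemma}

\begin{proof}
Here $a=2$. Apply Lemma~\ref{triad} to each of the $t$ internal parts $P_i$, obtaining $I_i$ and $T_i=\{x_i,y_i,z_i\}$. Contract all the $I_i$, and let $N_1$ be the restriction to the union of the $T_i$.

The union of the internal parts has rank $|A|+2$, and $r(N_{P_i})=|A_i|$. So replacing $P_i$ by $I_i\cup T_i$ lowers the rank of the union by at least $|A_i|-|I_i|-1$. Thus $r(N_1)\leq t+2$. Each $T_i$ is independent in $N_1$, and none of its elements is spanned by the other triples. Therefore any $k\geq1$ of the triples have rank exactly $k+2$.

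Contracting all the $x_i$ leaves a rank-$2$ matroid in which each $\{y_i,z_i\}$ is a basis, and similarly for the $y_i$. A line has at most $\ell+1$ points. So there are $n$ indices for which the $y_i$ are parallel after contracting the $x_i$, the $z_i$ are parallel after contracting the $x_i$, and the $z_i$ are parallel after contracting the $y_i$. Restrict to these $n$ triples. The same parallelisms hold, since the contracted elements of the other triples are independent over them.

This restriction has rank $n+2$. Each $T_i$ is a cocircuit, as are the set of the $x_i$, the set of the $y_i$, and the set of the $z_i$. These are the vertex stars of $K_{3,n}$. We finish as in \cite{Sey81}. By orthogonality, no circuit has a vertex of degree one, so forests are independent. Each connected spanning unicyclic subgraph has $n+3$ edges and is dependent, so its cycle is a circuit. The restriction is therefore $M(K_{3,n})$.
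\end{proof}

Now assume that $a'\geq1$. By the pigeonhole principle and further suppression, we may assume that there are exactly $t=2n-1$ internal parts, with elements $x_i\in A_i$ that are parallel in $V'$ and elements $y_i\in B_i$ that are parallel in $V$. If $a=2$, we may also assume that there are elements $y_i'\in B_i$ that are parallel in $V$, with $\{y_i,y_i'\}$ independent in $V$.

Put $Q=P_2\cup\cdots\cup P_{t-1}$. In $N/(A_1\cup A_t)$, the set $\{y_1,y_t\}\cup(A\cap Q)$ contains a unique circuit $Z$, and $y_1,y_t\in Z$. By Lemma~\ref{pathfacts}(iii), the elements $x_2,\ldots,x_{t-1}$ are in series once $B\cap Q$ is deleted. So $Z$ contains all of them or none.

\begin{sublemma}\label{wheelcase}
If $x_2\in Z$, then $N$ has a rank-$n$ wheel or whirl as a minor.
\end{sublemma}

\begin{proof}
Retain $y_i$ for odd $i$ and $x_i$ for even $i$, and suppress the rest of $A\cup B$. Call the result $N_1$, and rename the retained elements $u_1,v_1,u_2,\ldots,v_{n-1},u_n$ in order. Then $\{u_1,v_1,\ldots,v_{n-1},u_n\}$ is a circuit, where all the $v_i$ but no other $u_i$ are included.

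The elements $u_i$ and $u_{i+1}$ are parallel in $N_1/v_i$, and this circuit shows that they are not parallel in $N_1$. So $\{u_i,v_i,u_{i+1}\}$ is a triangle. For $1<i<n$, the elements $v_{i-1}$ and $v_i$ are in series in $N_1\ba u_i$. By orthogonality, $\{v_{i-1},u_i,v_i\}$ is a triad.

Let $N_2=N_1|(P_0\cup P_{t+1}\cup\{u_1,u_n\})$. The triads show that $u_2,\ldots,u_{n-1}$ are independent over $E(N_2)$, so $r(N_1)=r(N_2)+n-2$.

Suppose that the component $X$ of $N_2$ containing $u_1$ avoids $u_n$. The set $X\cup\{v_1,u_2\}$ has rank at most $r(X)+1$. Its complement in $N_1$ has rank at most $r(E(N_2)-X)+n-2$. So it has connectivity at most $1$. By Lemma~\ref{uncross}, we can move each of $P_0$ and $P_{t+1}$ wholly to one side without raising the connectivity. As $\kappa(P_0,P_{t+1})=2$, they finish on the same side. The other side then consists of retained elements, and includes some $u_i$ and some $v_k$. This contradicts Lemma~\ref{pathfacts}(iv).

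Hence some circuit of $N_2$ contains $u_1$, $u_n$, and a third element $v_n$. Contract its other elements and restrict to the $u_i$ and $v_i$. The result has basis $\{u_1,\ldots,u_n\}$ and triangles $\{u_i,v_i,u_{i+1}\}$ for all $i$ modulo $n$. Such a matroid is a wheel or a whirl; see \cite[Section~8.8]{O11}.
\end{proof}

We may now assume that $x_2\notin Z$. Suppose that $a=2$. By (\ref{wheelcase}), we may also assume that $x_2$ is not in the corresponding circuit for $y_1'$ and $y_t'$. Suppress all of $A\cup B$ except $y_1,y_1',x_2,y_t,y_t'$. Then $\{y_1,y_t\}$ and $\{y_1',y_t'\}$ are parallel pairs. So $P_0\cup\{y_1,y_1'\}$ still has connectivity at least $2$ after $x_2$ is deleted. But $x_2$ is not a coloop, and by Lemma~\ref{pathfacts}(ii) it lies in the coclosure of each side. Deleting it therefore lowers the connectivity to $1$, a contradiction. Thus $a=a'=1$.

\begin{sublemma}
In this remaining case, $N$ has a $(t-2)$-spike minor.
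\end{sublemma}

\begin{proof}
Once $B\cap Q$ is deleted, every element of $(A\cap Q)-\{x_2\}$ is a coloop or is in series with $x_2$. So $Z=\{y_1,y_t\}$. Replace $N$ by $N/(A_1\cup A_t)$, and put $y=y_1$. For $1<i<t$, Lemma~\ref{pathfacts}(iii) shows that $P_2\cup\cdots\cup P_i$ and $P_i\cup\cdots\cup P_{t-1}$ both span $y$, and that they form a modular pair. Hence $y\in\cl(P_i)$.

Apply Lemma~\ref{triad} to $P_i$, obtaining $I$ and $T$. The set $I\cup T\cup\{y\}$ lies in $\cl(P_i)$, so its local connectivity with $E(N)-P_i$ is at most $2$. Its rank is therefore at most $|I|+3$, and $T$ spans $y$ in $N/I$. In that matroid, $y$ is neither a loop nor parallel to a member of $T$. So we can write $T=\{u_i,v_i,w\}$, where $\{y,u_i,v_i\}$ is a triangle of $N/(I\cup\{w\})$. Extend $I\cup\{w\}$ to a basis $I_i$ of $N_{P_i}$. The triangle survives in $N/I_i$. Moreover, $|I_i|=|A_i|-1$, and $I_i\cup\{y,u_i\}$ spans $P_i$.

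Let $O=E(N)-Q$ and $J=I_2\cup\cdots\cup I_{t-1}$. As $\lm(Q)=2$, the matroid $N/O$ has rank $|A\cap Q|-1$. The set $J$ is independent in it. So $U=\{u_2,\ldots,u_{t-1}\}$ has rank $t-3$ in $N/(O\cup J)$. Each $u_i$ is spanned there by the others, because $I_i$ spans $N_{P_i}$. Thus $U$ is a circuit of $N/(O\cup J)$.

Extend $\{y\}$ to a basis $O'\cup\{y\}$ of $O$, with $y\notin O'$. In $N/(J\cup O')$, the sets $\{y,u_i,v_i\}$ still have rank $2$, so they are triangles. They form a $(t-2)$-spike.
\end{proof}

Since $t-2\geq n$, the theorem follows.
\end{proof}

\section{From Trees to Paths}\label{straight}

We now show that a large separation tree yields a long path, even when its height is small. We colour the vertices of the tree by types. The leaves of a monochromatic subtree then fit together like the petals of a flower, in the sense of Oxley, Semple and Whittle \cite{OSW}. Put
\begin{equation}\label{constants}
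m_0=2n(\ell+3)^5,\qquad m=(m_0+2)(\ell+2),\qquad h=(\ell+3)^4.
\end{equation}

\begin{theorem}\label{treeminor}
Let $N\in\cU(\ell)$ be $3$-connected, with a separation tree $\cX$. If $\cX$ has height at least $m$, or $|\cX|\geq m^{h+2}$, then $N$ is not $n$-free.
\end{theorem}

\begin{proof}
By Theorem~\ref{pathminor}, it suffices to find a minor with a robust path having at least $m_0$ internal parts. Given a chain of $m$ members of $\cX$, we obtain such a path from every $(\ell+2)$-th member, omitting the last. So assume that the height is less than $m$.

Call a member {\em large} if it has at least $\ell+2$ elements, and let $\cR$ be the set of minimal large members. There are at most $m|\cR|$ large members. A member that is not large contains at most $2\ell+1$ members of $\cX$. Hence $|\cX|\leq(4\ell+3)m|\cR|$, and so $|\cR|>m^h$.

Say that a minor {\em links} a subfamily of $\cR$ if its ground set contains every member of the subfamily, and $\lm(X)\geq2$ whenever $X$ contains one member and avoids another. For a linked subfamily with at least two members, each member has connectivity $2$, and so is robust by Lemma~\ref{stable}. To verify that a subfamily is linked, it suffices to consider sets $X$ that split no member. Indeed, this case already gives robustness, and then Lemma~\ref{uncross} applies. Certainly $N$ links $\cR$.

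The first step is a matroid analogue of the reduction of Hind and Oellermann \cite{HO} for graphs.

\begin{sublemma}
We may assume that $N$ links $\cR$ and that $\cR$ partitions $E(N)$, at the cost of giving up $3$-connectivity.
\end{sublemma}

\begin{proof}
Let $e$ lie in no member of $\cR$, and suppose that neither $N\ba e$ nor $N/e$ links $\cR$. Let $X$ and $Y$ be respective witnesses that split no member. Complementing $Y$ if necessary, we may assume that some member lies in $X\cap Y$ and some member avoids $X\cup Y$. The left side of (\ref{BC}) is then at most $2$, while the right side is at least $3$. So such elements $e$ can be removed one at a time.
\end{proof}

The family $\cX$ now gives a cubic tree with leaf set $\cR$, in which every edge displays a partition of connectivity $2$. Root it at a leaf $R_0$, and order the two children of each internal vertex. For a vertex $v\neq R_0$, let $X_v$ be the union of the leaves at or below $v$. For an edge $e$ from an internal vertex $u$ to its child $v$, put $P_e=X_u-X_v$.

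The route from $R_0$ to any other leaf $R$ gives a path of $N$, with end parts $R_0$ and $R$ and internal parts $P_e$. Fix one linking partition for each $P_e$. It serves for every route through $e$. By Lemma~\ref{pathfacts}(iii), whether two parts on a route have the same type depends only on the interval from one to the other. Working downwards, we can therefore give the edges $(\ell+3)^2$ colours so that two edges on a route have the same colour exactly when their parts have the same type. Colour each internal vertex by the ordered pair of colours of the edges to its children. This uses at most $h$ colours.

\begin{sublemma}
There is a set $\cR'\subseteq\cR-\{R_0\}$ of at least $m$ leaves whose pairwise lowest common ancestors all have the same colour.
\end{sublemma}

\begin{proof}
For a colour $c$, let $f_c(v)$ be the largest size of such a set of colour $c$ at or below $v$. If $v$ has children $v_1$ and $v_2$, then $f_c(v)\geq\max\{f_c(v_1),f_c(v_2)\}$. If $c$ is the colour of $v$, then $f_c(v)\geq f_c(v_1)+f_c(v_2)$. By induction, $\prod_cf_c(v)$ is at least the number of leaves at or below $v$. Now use $|\cR|-1\geq m^h$.
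\end{proof}

Each maximal subtree below $R_0$ with no leaf in $\cR'$ corresponds to a part $P_e$. Suppress all these parts, and call the result $N'$.

\begin{sublemma}
$N'$ links $\cR'\cup\{R_0\}$.
\end{sublemma}

\begin{proof}
Suppress the parts one at a time. We show that the remaining leaves stay linked, and that the partitions of the parts still to be suppressed remain linking partitions.

Suppose that $P_e$ is next. Let $X$ and $Y$ be the current sets on its two sides, so that $(X,P_e,Y)$ is a path. Each of $X$ and $Y$ contains a leaf. After the suppression they still have connectivity $2$. So, by Lemma~\ref{stable}, the restrictions of the matroid and its dual to $X$ and to $Y$ are unchanged. In particular, the remaining leaves are still robust. Any other part awaiting suppression lies, together with one of its two sides, inside $X$ or inside $Y$. Hence its partition is still a linking partition.

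Suppose that, in the new matroid, a set $W$ with $\lm(W)\leq1$ contains one leaf and avoids another. By Lemma~\ref{uncross}, we may assume that $W$ splits no leaf. After complementing if necessary, $W$ contains a leaf in $X$ and avoids a leaf in $Y$. The connectivities of $W\cap X$ and $Y-W$ are unchanged, so both are at least $2$. By submodularity, their sum is at most $\lm(W)+\lm(X)\leq3$, a contradiction.
\end{proof}

The leaves in $\cR'$ and their lowest common ancestors form an ordered binary tree. Identify each of its vertices $U$ with the sequence of leaves below it, and with the union of these leaves. In $N'$ we have $\lm(U)\leq2$. Every nonempty union of members of $\cR'$ avoids $R_0$, and so has connectivity at least $2$.

\begin{sublemma}\label{segments}
In $N'$, every initial or final segment of every vertex $U$ has connectivity at most $2$.
\end{sublemma}

\begin{proof}
Use induction. Let $U$ have left and right children $U_1$ and $U_2$. By symmetry and induction, it suffices to consider $U_1\cup Q$, where $Q$ is a nonempty proper initial segment of $U_2$. Let $U_2$ have left and right children $U_{21}$ and $U_{22}$.

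In the original tree, let $e$ and $f$ be the right-hand edges below the vertices corresponding to $U$ and $U_2$. They lie on a common route and have the same colour. The parts of this route between $P_e$ and $P_f$ contain no member of $\cR'$. Suppress just those parts in $N$. Then $P_e\cup P_f$ is an interval made of two parts of the same type, so Lemma~\ref{pathfacts}(iv) gives $\lm(P_e\cup P_f)=\lm(P_e)=2$. Since $N'$ is a minor of this matroid,
\[
\lm_{N'}(U_1\cup U_{21})\leq2.
\]

If $Q\supseteq U_{21}$, apply submodularity to $U_1\cup U_{21}$ and $Q$. Their intersection is $U_{21}$ and their union is $U_1\cup Q$. Otherwise compare $U_1\cup U_{21}$ with the final segment $U_2-Q$. Their two differences are $U_1\cup Q$ and $U_{22}$. In either case, $\lm(U_1\cup Q)\leq2+2-2$.
\end{proof}

By (\ref{segments}), the members of $\cR'$ in order, followed by $R_0$, form a robust path of $N'$. It has at least $m-1\geq m_0$ internal parts.
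\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

We need three known results. The first is due to Lemos and Oxley \cite{LO}.

\begin{theorem}\label{LOthm}
If a connected matroid $M$ with at least two elements has largest circuit size $a$ and largest cocircuit size $b$, then $|E(M)|\leq ab/2$.
\end{theorem}

The second is due to Ding, Oporowski, Oxley and Vertigan \cite{DOOV96,DOOV97}.

\begin{theorem}\label{spanning}
If $C$ is a maximum-sized circuit of a $3$-connected matroid $M$, then $M$ has a $3$-connected minor in which $C$ is a spanning circuit.
\end{theorem}

The third is part of the Growth Rate Theorem of Geelen, Kung and Whittle \cite{GKW}.

\begin{theorem}\label{growth}
Let $\cM$ be a minor-closed class that omits some line. Either $\cM$ contains all $GF(q)$-representable matroids for some prime power $q$, or there is a $c$ such that all members of $\cM$ are $c$-sparse.
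\end{theorem}

All of our upper bounds follow from the next statement.

\begin{theorem}\label{master}
There is an absolute constant $c_0$ with the following property. Let $M\in\cU(\ell)$ be $3$-connected and $n$-free, and define $m$ by {\rm(\ref{constants})}. Suppose that $M$ and $M^*$ are $c$-sparse, and that every code that is a minor of either is $(\eps,2\ell^2m)$-Ramsey, where $c\geq1$ and $0<\eps\leq1$. Then
\[
|E(M)|\leq c^2\,m^{c_0\ell^6/\eps}.
\]
\end{theorem}

\begin{proof}
We may assume that $|E(M)|\geq4$. Let $C$ be a largest set that is a circuit or a cocircuit. By duality, take it to be a cocircuit. By Theorem~\ref{LOthm}, $|E(M)|\leq|C|^2$, so we may assume that $|C|>\ell+1$.

By the dual of Theorem~\ref{spanning}, some $3$-connected minor $N$ of $M$ is a code with point set $C$. Choose one whose coordinate set $D$ is minimal. Theorems~\ref{gettree} and~\ref{treeminor} give
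\[
(|D|/m)^{\eps/(36\ell^2)}<2m^{h+2}.
\]
As $h=(\ell+3)^4$, it follows that $|D|+1\leq m^{O(\ell^6/\eps)}$. Finally, $N$ is simple of rank $|D|+1$, so $|C|\leq c(|D|+1)^2$.
\end{proof}

\begin{corollary}\label{twoparam}
A $3$-connected member of $\cU(\ell)$ with no $n$-standard minor has at most $2^{O(\ell^{19}n)}$ elements, where the implied constant is absolute.
\end{corollary}

\begin{proof}
By Lemma~\ref{dualspike}, we may increase $n$ by one and assume that the matroid is $n$-free. Apply Theorem~\ref{master}, taking $c=(2\ell)^{n+1}$ from Lemma~\ref{sparse} and $\eps$ from Lemma~\ref{ramsey}(i) with $z=2\ell^2m$. Since $m=O(\ell^6n)$, we have
\[
\frac{\ell^6\log m}{\eps}\leq 8z\ell^{10}\log\ell=O(\ell^{19}n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $\ell=n$ in Corollary~\ref{twoparam}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound in (i) is Corollary~\ref{twoparam}. Every $n$-standard matroid has rank at least $n$. So $PG(n-2,q)$ has no $n$-standard minor. It is $3$-connected and has at least $q^{n-2}$ elements, which gives the lower bound.

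In (ii), neither $\cM$ nor the class of its duals contains all $GF(q)$-representable matroids for any $q$. By Theorem~\ref{growth}, there is a $c$, depending only on $\cM$, such that the members of both classes are $c$-sparse. Lemma~\ref{ramsey}(ii) supplies an $\eps$ that is independent of $n$. Now apply Lemma~\ref{dualspike} and Theorem~\ref{master}.
\end{proof}

Corollary~\ref{proper} follows from (ii). Indeed, the $GF(p)$-representable matroids lie in $\cU(p)$, and they include all $GF(q)$-representable matroids only when $q=p$.

\section{Discussion}\label{discussion}

We have not tried to optimise the exponent $20$ in Theorem~\ref{general}. There is a prime power $q$ with $n/2<q\leq n$, and $PG(n-2,q)$ shows that at least $(n/2)^{n-2}$ elements are needed. Thus the logarithm of the best bound lies between $\Omega(n\log n)$ and $O(n^{20})$. We expect the lower bound to be correct.

\begin{conjecture}
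The bound in Theorem~\ref{general} can be replaced by $n^{O(n)}$.
\end{conjecture}

The degree of the polynomial in Theorem~\ref{main}(ii) depends on $\ell$. One source of this is the number of colours in Section~\ref{straight}. We fix a single way of suppressing each subtree, and it may be possible to do better by varying this choice. Since no finite projective plane is representable over the complex numbers, the next conjecture is a natural test.

\begin{conjecture}
There is a constant $c$ such that every $3$-connected complex-representable matroid with at least $n^c$ elements has an $n$-standard minor, a $U_{2,n+2}$-minor, or a $U_{n,n+2}$-minor.
\end{conjecture}

Finally, we return to the setting of \cite{BJOSW}. There a set $Z$ is called {\em $k$-connected} if $\lm(X)\geq\min\{|X\cap Z|,|Z-X|,k-1\}$ for every set $X$. We expect projective geometries to be the only obstacle to polynomial bounds for every $k$. Theorem~\ref{main}(ii) is the model for the following conjecture. The main missing ingredient is a replacement for the codes of Section~\ref{codes}.

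\begin{conjecture}
Let $\cM$ be as in Theorem~{\rm\ref{main}(ii)}, and let $k\geq4$. There are constants $c$ and $w$ such that, for all $n\geq2$, every member of $\cM$ with a $k$-connected set of size at least $n^c$ has a minor of path-width at most $w$ with a $k$-connected set of size $n$.
\end{conjecture}

\end{document}
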